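\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{DEF}{Definition}[section]
\theoremstyle{plain}
\newtheorem{THM}[DEF]{Theorem}
\newtheorem{PRP}[DEF]{Proposition}
\newtheorem{LEM}[DEF]{Lemma}
\newtheorem{COR}[DEF]{Corollary}
\theoremstyle{remark}
\newtheorem{REM}[DEF]{Remark}
\newtheorem{EXA}[DEF]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Ad}[1]{\emph{Ad #1:}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{The inverse problem for monoids of projections\\
of $\JS$-stable C*-algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the monoids that occur as the Murray--von Neumann monoid $V(A)$ of a separable $\JS$-stable C*-algebra $A$ of real rank zero. They are exactly the countable conical refinement monoids that are almost unperforated and weakly divisible. There is no assumption of cancellation, finite generation or simplicity. The algebra can always be taken to be a crossed product of an AF-algebra by $\Z$. On the way we show that the crossed product of any separable AF-algebra by an automorphism with the Rokhlin property has real rank zero.
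\end{abstract}

\tableofcontents

\section{Introduction and main results}

The equivalence classes of projections in the matrix algebras over a C*-algebra $A$ form a commutative monoid $V(A)$. If $A$ has real rank zero, this monoid determines the lattice of closed ideals of $A$ and the ordered $K_0$-group of each ideal. It is then conical and has the refinement property (cf.\ \cite{AGOP}), and it is countable if $A$ is separable.

The \emph{realization problem} asks which countable conical refinement monoids arise in this way. Goodearl posed it for von Neumann regular rings \cite{Goo}; see \cite{Ara} for a survey. We solve the C*-algebraic problem for the algebras that absorb the Jiang--Su algebra $\JS$.

All monoids are commutative, and $x\le y$ means that $x+z=y$ for some $z$.

\begin{DEF}\label{D:adm}
We call a monoid $M$ \emph{admissible} if it has the following four properties.
\begin{enumerate}
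\item[(I)] $M$ is \emph{conical}: $x+y=0$ implies $x=y=0$.
\item[(II)] $M$ has \emph{refinement}: if $x_1+x_2=y_1+y_2$, there are $z_{ij}\in M$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$.
\item[(III)] $M$ is \emph{almost unperforated}: $(n+1)x\le ny$ implies $x\le y$.
\item[(IV)] $M$ is \emph{weakly divisible}: every element has the form $2a+3b$.
\end{enumerate}
\end{DEF}

Our main result is the following.

\begin{THM}\label{T:main}
For every countable admissible monoid $M$ there are a stable separable AF-algebra $D$ and an automorphism $\alpha$ of $D$ such that $A:=D\rtimes_\alpha\Z$ has real rank zero and $V(A)\cong M$. In addition one can arrange that:
\begin{enumerate}
\item $A$ is $\JS$-stable.
\item $\alpha$ has the Rokhlin property (Definition \ref{D:Rokhlin}), and every projection of $A$ is equivalent to a projection of $D$.
\item Every closed ideal $J$ of $D$ is $\alpha$-invariant, and $J\mapsto J\rtimes_\alpha\Z$ is a lattice isomorphism onto the closed ideals of $A$. In particular, all closed ideals of $A$ are nuclear and satisfy the UCT.
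\end{enumerate}
\end{THM}

Conditions (I)--(IV) are known to be necessary (Lemma \ref{L:necessary}). So we obtain a characterization.

\begin{COR}\label{C:char}
The following are equivalent for a monoid $M$.
\begin{enumerate}
\item $M$ is countable and admissible.
\item $M\cong V(A)$ for a separable $\JS$-stable C*-algebra $A$ of real rank zero.
\item $M\cong V(A)$ for a separable, nuclear, $\JS$-stable C*-algebra $A$ of real rank zero whose closed ideals all satisfy the UCT.
\end{enumerate}
\end{COR}

\begin{COR}\label{C:special}
\begin{enumerate}
\item A countable admissible monoid with an order unit is isomorphic to $(V(A),[1])$ for a unital algebra $A$ as in Corollary \ref{C:char}(iii). In particular, it is the monoid of finitely generated projective modules of an exchange ring.
\item A countable conical refinement monoid in which $2x\le x$ for all $x$ is isomorphic to $V(A)$ for a separable, nuclear, $\mathcal{O}_\infty$-stable C*-algebra $A$ of real rank zero.
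\end{enumerate}
\end{COR}

The earlier general realization results known to us each concern a special class of monoids.
\begin{itemize}
\item Cancellative monoids are the subject of the Effros--Handelman--Shen theorem \cite{EHS} and of Elliott's extension to groups with torsion \cite{Ell2}.
\item Simple purely infinite monoids were realized by R{\o}rdam \cite{Ror1}.
\item Distributive semilattices are covered by \cite{BE,GW}, after tensoring with $\mathcal{O}_2$. Certain semilattices of groups are treated in \cite{GPW}.
\item The monoids of graph algebras were computed in \cite{AMP}. For regular rings, Ara, Bosa and Pardo settled the finitely generated case \cite{ABP}.
\end{itemize}
Theorem \ref{T:main} allows finite and infinite parts to be mixed in an arbitrary way over an arbitrary ideal lattice. It includes \emph{wild} monoids in the sense of \cite{AG}, i.e.\ monoids that are not direct limits of finitely generated refinement monoids (Example \ref{E:wild}). We do not settle the realization problem for monoids that fail (III) or (IV), nor the problem for regular rings.

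The construction resembles the work of Harnisch and Kirchberg on primitive ideal spaces \cite{HK}. They embed the desired ideal lattice, by a map $\Psi$, into the open sets of a locally compact space $P$. From $\Psi$ and an infinite repeat they build an inductive limit of type~I algebras with an automorphism. Its crossed product by $\Z$ has the prescribed ideals, and the $K$-theory of each ideal is that of the corresponding open subset of $P$. Their algebras are always purely infinite.

We work on the level of $K_0$. Our space $P$ carries one of Dobbertin's $M$-valued measures \cite{Dob}, and this measure defines $\Psi$. The groups $C_c(\Psi(I),\Z)$ are larger than the $K_0$-groups that we want. We therefore add an infinite repeat of the missing relations, which the automorphism removes one step at a time.

Two ideas are borrowed. Obtaining a group as the cokernel of $t-1$ on a dimension group, with a trace-scaling automorphism $t$, is R{\o}rdam's device from \cite{Ror1}. Perera and R{\o}rdam \cite{PR} covered refinement monoids by dimension monoids with the same ideals. The new point in Section \ref{S:H} is a cover on which a single automorphism accounts for all relations of $M$, in all ideals at once.

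In Section \ref{S:Rokhlin} we lift this automorphism to an AF-algebra and compute the projections of the crossed product. For simple unital algebras, real rank zero of such crossed products is known (cf.\ \cite{OP}). Without simplicity we use Lin's theorem on almost commuting matrices to cut a self-adjoint element along Rokhlin towers. The Appendix fixes the notation for monoids and proves the elementary facts that are used.

\section{Realization of monoids by dimension groups}\label{S:H}

In this section $M$ is a countable admissible monoid. We write $\gen{x}$ for the ideal generated by $x$, and call such ideals \emph{compact}. The Grothendieck group of an ideal $I$ is $G(I)$. If $I$ is compact, the generators of $I$ form a subsemigroup $G(I)^{++}$ of $G(I)$ (cf.\ Subsection \ref{SS:monoids}).

\subsection{A commutative model for the groups $G(I)$}

\begin{LEM}\label{L:model}
There are a second countable, locally compact, totally disconnected Hausdorff space $X$, an endomorphism $N$ of $\Xi:=C_c(X,\Z)$, and for each ideal $I$ of $M$ an open set $X_I\subset X$ and an epimorphism $\phi_I$ from $\Xi_I:=C_c(X_I,\Z)$ onto $G(I)$, such that:
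\begin{enumerate}
\item $X_0=\emptyset$, $X_M=X$, $X_{I\cap J}=X_I\cap X_J$ and $X_{I+J}=X_I\cup X_J$, and $I\mapsto X_I$ preserves directed unions.
\item For $I\subset J$, the restriction of $\phi_J$ to $\Xi_I$ is $\phi_I$ followed by the natural map $G(I)\to G(J)$.
\item $N$ is locally nilpotent, and $N(\Xi_I)=\ker\phi_I$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $P$ and $\mu$ be as in Lemma \ref{L:measure}. Let $\Psi(I)$ be the union of the compact open sets $U\subset P$ with $\mu(U)\in I$. By compactness, a compact open set $U$ is contained in $\Psi(I)$ if and only if $\mu(U)\in I$. Hence $\Psi$ has the properties listed in (i); for sums use Lemma \ref{L:measure}(ii). Integration against $\mu$ gives a homomorphism $\mu\colon C_c(P,\N)\to M$ and compatible epimorphisms
$$\mu_I\colon C_c(\Psi(I),\Z)\to G(I).$$

For each pair $(U,V)$ of compact open sets with $\mu(U)=\mu(V)$, fix a $\mu$-preserving homeomorphism $\gamma\colon U\to V$. Let $Y$ be the disjoint union of copies of the sets $U$, one for each pair. Let $Y_I$ be the union of the copies of $U\cap\Psi(I)$. Define $\partial\colon C_c(Y,\Z)\to C_c(P,\Z)$ by $\partial(1_O):=1_O-1_{\gamma(O)}$ for a compact open subset $O$ of the copy belonging to $(U,V)$. We claim that
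\begin{equation}\label{E:kernel}
\partial\bigl(C_c(Y_I,\Z)\bigr)=\ker\mu_I .
\end{equation}
The inclusion ``$\subset$'' holds because $\gamma$ preserves $\mu$.

Conversely, let $f-g\in\ker\mu_I$ with $f,g\in C_c(\Psi(I),\N)$. Then $\mu(f)+\mu(U)=\mu(g)+\mu(U)$ for some compact open $U\subset\Psi(I)$. After adding $1_U$ to $f$ and $g$ we have $\mu(f)=\mu(g)$. Write $f$ and $g$ as sums of characteristic functions. Refinement and Lemma \ref{L:measure}(ii) give $f=\sum_k1_{U_k}$ and $g=\sum_k1_{V_k}$ with $\mu(U_k)=\mu(V_k)\in I$. This proves (\ref{E:kernel}).

Now take the infinite repeat
$$X:=P\sqcup Y\sqcup Y\sqcup\cdots,\qquad X_I:=\Psi(I)\sqcup Y_I\sqcup Y_I\sqcup\cdots,$$
and put
$$\phi_I(\xi,\eta_1,\eta_2,\dots):=\mu_I(\xi),\qquad
N(\xi,\eta_1,\eta_2,\dots):=(\partial\eta_1,\eta_2,\eta_3,\dots).$$
Properties (i) and (ii) are clear, and (iii) follows from (\ref{E:kernel}).
\end{proof}

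\subsection{Refinement with prescribed ideals}

The next lemma turns a refinement matrix with entries in the groups $G(J)$ into one with positive entries. Put $\epsilon_{ij}:=(-1)^{i+j}$.

\begin{LEM}\label{L:refine}
Let $p_1,p_2,q_1,q_2\in M$. Put $P_i:=\gen{p_i}$, $Q_j:=\gen{q_j}$ and $W:=P_1\cap P_2\cap Q_1\cap Q_2$. Suppose that $J_{ij}$ are compact ideals and $g_{ij}\in G(J_{ij})$ are elements with
\begin{align*}
J_{i1}+J_{i2}&=P_i, & g_{i1}+g_{i2}&=p_i\quad\text{in }G(P_i),\\
J_{1j}+J_{2j}&=Q_j, & g_{1j}+g_{2j}&=q_j\quad\text{in }G(Q_j).
\end{align*}
Then there is a compact ideal $E_0\subset W$ with the following property. For every compact ideal $E$ with $E_0\subset E\subset W$ there is $w\in G(E)$ such that
$$g_{ij}+\epsilon_{ij}w\in G(J_{ij}+E)^{++}\qquad\text{for all }i,j.$$
\end{LEM}

\begin{proof}
\emph{Step 1: positivity.} Write $g_{ij}=z_{ij}-c_{ij}$ with generators $z_{ij},c_{ij}$ of $J_{ij}$. By Lemma \ref{L:separative}, the equations
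\begin{equation}\label{E:rows}
z_{i1}+z_{i2}=p_i+c_{i1}+c_{i2},\qquad z_{1j}+z_{2j}=q_j+c_{1j}+c_{2j}
\end{equation}
hold in $M$. By Lemma \ref{L:small}(ii), $c_{ij}$ is a finite sum of pieces $c$ with $6c\le p_i$ and $6c\le q_j$.

We remove these pieces one at a time. At each stage (\ref{E:rows}) will hold, and there will be a compact ideal $E_1\subset W$ and $w\in G(E_1)$ with
\begin{equation}\label{E:stage}
z_{ij},c_{ij}\in J_{ij}+E_1,\qquad g_{ij}+\epsilon_{ij}w=z_{ij}-c_{ij}\quad\text{in }G(J_{ij}+E_1).
\end{equation}
At the start, $E_1=0$ and $w=0$.

By symmetry it suffices to treat a piece $c$ of $c_{11}=c_{11}'+c$. We have $6c\le z_{11}+z_{12}$ and $6c\le z_{11}+z_{21}$. Lemma \ref{L:small}(iii) gives $u\le z_{12},z_{21}$ with $2c\le z_{11}+u$. Note that $u\in(P_1\cap Q_2)\cap(P_2\cap Q_1)=W$. Choose $z_{ij}'\in M$ with $c\le z'_{11}$ and
$$z'_{11}+c=z_{11}+u,\quad z'_{12}+u=z_{12},\quad z'_{21}+u=z_{21},\quad z'_{22}=z_{22}+u.$$
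Replace $z_{ij}$, $c_{11}$, $w$, $E_1$ by $z'_{ij}$, $c'_{11}$, $w+u$, $E_1+\gen{u}$. Then (\ref{E:stage}) persists, and the sums of the second row and second column do not change. In the first row,
$$(z'_{11}+z'_{12})+c=(p_1+c'_{11}+c_{12})+c.$$
Here $c$ cancels by Lemma \ref{L:separative}, because $c\le z'_{11}$ and $c\le p_1$. The first column is handled in the same way. After finitely many steps all $c_{ij}$ are zero.

\emph{Step 2: choice of $E_0$.} Put $Z_{ij}:=\gen{z_{ij}}$. By (\ref{E:rows}) and distributivity,
$$J_{11}\subset P_1\cap Q_1=Z_{11}+(Z_{12}\cap Z_{21})\subset Z_{11}+W,$$
and likewise for the other entries. As the $J_{ij}$ are compact, there is a compact ideal $E_0$ with $E_1\subset E_0\subset W$ and $J_{ij}\subset Z_{ij}+E_0$. For $E\supset E_0$ we then have $J_{ij}+E=Z_{ij}+E$.

\emph{Step 3: the entries become generators.} Distributivity also gives
$$W=(Z_{11}\cap Z_{22})+(Z_{12}\cap Z_{21}).$$
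So $E=\gen{e_++e_-}$ with $e_+\in Z_{11}\cap Z_{22}$ and $e_-\in Z_{12}\cap Z_{21}$. By Lemma \ref{L:small}(ii) we may assume $2e_+\le z_{11},z_{22}$ and $2e_-\le z_{12},z_{21}$. Write $z_{ij}=2e_++r_{ij}$ if $i=j$, and $z_{ij}=2e_-+r_{ij}$ otherwise. Then
$$z_{ij}+\epsilon_{ij}(e_--e_+)=e_++e_-+r_{ij},$$
and the right side generates $Z_{ij}+E$. Thus $w+e_--e_+$ is as required.
\end{proof}

\subsection{Construction of $H$ and $t$}

The compact ideals of $M$ form a countable distributive semilattice with zero. By a theorem of Bergman (cf.\ \cite{GW}), every such semilattice is isomorphic to the semilattice of compact ideals of the positive cone of a countable dimension group. Let $\Lambda$ be such a group for $M$. After tensoring with $\Q$ we may assume that $\Lambda$ is a rational vector space.

The monoid $\Lambda^+$ is admissible, and we identify its ideal lattice with that of $M$. Let $\Lambda_I$ be the order ideal of $\Lambda$ that corresponds to $I$. For compact $I$, let $\Lambda_I^{++}$ be the set of its positive generators.

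Define $H:=\Lambda\oplus\Xi$ and $H_I:=\Lambda_I\oplus\Xi_I$, and extend $\phi_I$ to $H_I$ by $\phi_I(f,\xi):=\phi_I(\xi)$. For compact $I$ put
$$H_I^{++}:=\{(f,\xi)\in H_I:\ f\in\Lambda_I^{++},\ \phi_I(\xi)\in G(I)^{++}\}.$$
These sets are non-empty. They are mutually disjoint, because $f$ determines $I$. Moreover $H_0^{++}=\{0\}$ and $H_I^{++}+H_J^{++}\subset H_{I+J}^{++}$. So their union $H^+$ is a conical submonoid of $H$. The maps $\phi_I|H_I^{++}$ combine to a surjective homomorphism
$$\phi\colon H^+\to M,\qquad \gen{\phi(x)}=I\quad\text{for }x\in H_I^{++}.$$
Finally, let $t(f,\xi):=(2f,\,\xi+N\xi)$.

\begin{PRP}\label{P:H}
\begin{enumerate}
\item For compact $I$, every $x\in H_I^{++}$ generates the order ideal $H_I$.
\item $(H,H^+)$ is a countable dimension group, and $H^+$ is weakly divisible.
\item $t$ is an order automorphism of $H$. For compact $I$ it satisfies $t(H_I)=H_I$ and $(t-1)H_I=\ker\phi_I$.
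\end{enumerate}
\end{PRP}

\begin{proof}
\Ad{(i)} Let $h\in H_I$. Lemma \ref{L:open}(ii), applied to $M$ and to $\Lambda^+$, gives $kx\pm h\in H_I^{++}$ for large $k$. Conversely, if $0\le y\le kx$, then $y\in H_J^{++}$ for some $J\subset I$.

\Ad{(ii)} Every element of $H$ lies in $H_I$ for some compact $I$. So $H$ is directed by (i). If $nh\in H_I^{++}$, then $h\in H_I$, and $h\in H_I^{++}$ by Lemma \ref{L:open}(i). So $H$ is unperforated.

To prove refinement, let $x_1+x_2=y_1+y_2$ with $x_i=(f_i,\xi_i)\in H^{++}_{P_i}$ and $y_j=(f'_j,\eta_j)\in H^{++}_{Q_j}$. Then $P_1+P_2=Q_1+Q_2$. Choose a refinement $(f_{ij})$ of $f_1+f_2=f'_1+f'_2$ in $\Lambda^+$.

For a point $z\in X_{P_1+P_2}$, the sets $S:=\{i: z\in X_{P_i}\}$ and $S':=\{j:z\in X_{Q_j}\}$ are non-empty by Lemma \ref{L:model}(i). Also $\xi_i(z)=0$ for $i\notin S$, and $\eta_j(z)=0$ for $j\notin S'$. Hence there is an integer matrix that vanishes outside $S\times S'$ and has row sums $\xi_i(z)$ and column sums $\eta_j(z)$. The same matrix works on a compact open neighbourhood of $z$. Partition the union of the four supports into finitely many sets of this kind. This gives $\zeta_{ij}\in\Xi_{P_i\cap Q_j}$ with row sums $\xi_i$ and column sums $\eta_j$.

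Choose compact ideals $J_{ij}\subset P_i\cap Q_j$ with $(f_{ij},\zeta_{ij})\in H_{J_{ij}}$. Since $f_{ij}\in\Lambda_{J_{ij}}$, we have $J_{i1}+J_{i2}=P_i$ and $J_{1j}+J_{2j}=Q_j$. Apply Lemma \ref{L:refine} to $(f_{ij})$ in $\Lambda^+$ and to $(\phi_{J_{ij}}(\zeta_{ij}))$ in $M$, with one ideal $E$ that is large enough for both. We obtain $w_1\in\Lambda_E$ and $w_2\in G(E)$. Choose $\omega\in\Xi_E$ with $\phi_E(\omega)=w_2$. Then the elements
$$(f_{ij},\zeta_{ij})+\epsilon_{ij}(w_1,\omega)\in H^{++}_{J_{ij}+E}$$
refine the given equation. Thus $H$ is a dimension group.

For weak divisibility, let $x=(f,\xi)\in H_I^{++}$. By Lemma \ref{L:small}(i) and (IV), we can write $\phi(x)=5e+2a_0+3b_0$ with $\gen{e}=I$. So $\phi(x)=2a+3b$, where $a:=e+a_0$ and $b:=e+b_0$ generate $I$. Choose $\eta\in\Xi_I$ with $\phi_I(\eta)=a+b$. Then
$$x=2\,(f/5,\;3\eta-\xi)+3\,(f/5,\;\xi-2\eta).$$
Both terms in brackets lie in $H_I^{++}$, since $\phi_I$ maps them to $a$ and $b$.

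\Ad{(iii)} By Lemma \ref{L:model}(iii), $1+N$ is an automorphism of each $\Xi_I$, and $\phi_I\circ(1+N)=\phi_I$. Hence $t$ maps $H_I$ and $H_I^{++}$ bijectively onto themselves. Finally, $(t-1)H_I=\Lambda_I\oplus N(\Xi_I)=\ker\phi_I$.
\end{proof}

\section{Rokhlin automorphisms of AF-algebras}\label{S:Rokhlin}

For a separable C*-algebra $D$ let $D_\infty:=\ell_\infty(D)/c_0(D)$. Let $F(D)$ be the quotient of $D'\cap D_\infty$ by the annihilator of $D$. This algebra is unital, and multiplication defines a *-homomorphism $F(D)\otimes_{\max}D\to D_\infty$ (cf.\ \cite{Kir}). An automorphism $\alpha$ of $D$ induces automorphisms of $D_\infty$ and $F(D)$, which we also denote by $\alpha$.

\begin{DEF}\label{D:Rokhlin}
$\alpha$ has the \emph{Rokhlin property} if for every $n\ge1$ there are projections $e,f\in F(D)$ with
$$\sum_{j=0}^{n-1}\alpha^j(e)+\sum_{j=0}^{n}\alpha^j(f)=1.$$
\end{DEF}

The summands are then mutually orthogonal. The property passes from $\alpha$ to $\alpha\otimes\mathrm{id}_B$ on $D\otimes B$ for every separable unital $B$.

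\subsection{Existence}

\begin{PRP}\label{P:exist}
Suppose that $D$ is a stable separable AF-algebra and that $V(D)$ is weakly divisible. Then every order automorphism $t$ of $H:=K_0(D)$ is induced by an automorphism with the Rokhlin property.
\end{PRP}

\begin{proof}
Let $D_\loc=\bigcup_kD_k$ be a dense increasing union of finite-dimensional subalgebras. By Elliott's theorem \cite{Ell1}, $t$ is induced by an automorphism $\beta$ of $D_\loc$.

\emph{Step 1: towers in $K_0$.} Fix $n\ge1$ and a finite-dimensional subalgebra $B\subset D_\loc$. Choose finite-dimensional subalgebras $B_1,B_2\subset D_\loc$ with $B\cup\beta(B)\subset B_1$ and $\beta^{-l}(B_1)\subset B_2$ for $0\le l\le2n$. Let $\kappa_i\colon K_0(B_i)\to H$ be induced by the inclusions.

Apply Lemma \ref{L:small}(i) to the classes of the minimal projections of $B_2$. This gives a positive homomorphism $c\colon K_0(B_2)\to H$ with $nc\le\kappa_2\le(n+1)c$. Put
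$$c_l:=t^l\circ c\circ(\beta^{-l})_*\colon K_0(B_1)\to H.$$
Then $nc_l\le\kappa_1\le(n+1)c_l$. Since $H$ is unperforated, the homomorphisms
\begin{align*}
a_j&:=(c_j+\dots+c_{j+n})-\kappa_1 &&(0\le j<n),\\
b_j&:=\kappa_1-(c_j+\dots+c_{j+n-1}) &&(0\le j\le n)
\end{align*}
are positive. The terms $c_l$ cancel in their sum, so $\sum_ja_j+\sum_jb_j=\kappa_1$.

For a projection $p\in B$ we have $t\,c_l[p]=c_{l+1}[\beta(p)]$. Therefore
\begin{equation}\label{E:shift}
t\,a_j[p]=a_{j+1}[\beta(p)]\quad(j<n-1),\qquad t\,b_j[p]=b_{j+1}[\beta(p)]\quad(j<n).
\end{equation}

\emph{Step 2: towers in $D_\loc$.} In each simple summand of $B_1$, split one minimal projection into projections of $D_\loc$ whose classes are given by the $a_j$ and $b_j$. Transport this decomposition with matrix units. We obtain mutually orthogonal projections $e_0,\dots,e_{n-1},f_0,\dots,f_n\in D_\loc$. They commute with $B_1$, their sum is the unit of $B_1$, and $[e_jp]=a_j[p]$ and $[f_jp]=b_j[p]$ for projections $p\in B_1$.

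Consider two *-homomorphisms from the direct sum of $2n$ copies of $B$ into $D_\loc$. Their components are
$$\beta(e_j\,\cdot\,),\qquad\beta(f_{j'}\,\cdot\,),\qquad\beta((e_{n-1}+f_n)\,\cdot\,)$$
and
$$e_{j+1}\beta(\cdot),\qquad f_{j'+1}\beta(\cdot),\qquad(e_0+f_0)\beta(\cdot),$$
respectively, where $0\le j<n-1$ and $0\le j'<n$. In each case the components add up to $\beta|B$. Together with (\ref{E:shift}), this shows that the two homomorphisms agree on $K_0$. So some unitary $v$ in the unitization of $D_\loc$ conjugates the first to the second. The automorphism $\beta':=v\beta(\cdot)v^*$ agrees with $\beta$ on $B$, and for $b\in B$
\begin{equation}\label{E:local}
\beta'(e_jb)=e_{j+1}\beta'(b),\qquad\beta'(f_{j'}b)=f_{j'+1}\beta'(b).
\end{equation}

\emph{Step 3: iteration.} Let $(n_k)$ be a sequence that takes every positive integer value infinitely often. Start with $\beta_1:=\beta$ and $B^{(1)}:=D_1$. Let $\beta_{k+1}$ be obtained from $\beta_k$, $B^{(k)}$ and $n_k$ as above. Choose a finite-dimensional $B^{(k+1)}\subset D_\loc$ that contains $B^{(k)}$, $D_k$, $\beta_{k+1}^{-1}(D_k)$ and the projections just constructed.

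The $\beta_k$ are eventually constant on each element of $D_\loc$. Their limit $\alpha$ agrees with $\beta_k$ on $B^{(k)}$, so its range contains every $D_k$. Thus $\alpha$ extends to an automorphism of $D$ that induces $t$. It satisfies the equations (\ref{E:local}) of every stage. For fixed $n$, the projections $e_0$ and $f_0$ of the stages with $n_k=n$ represent the required elements of $F(D)$.
\end{proof}

\subsection{Projections in the crossed product}

The tower subalgebras in the next proof are of the kind introduced by Putnam for Cantor systems \cite{Put}.

\begin{PRP}\label{P:RR0}
Suppose that $D$ is a separable AF-algebra and that $\alpha$ has the Rokhlin property. Then $A:=D\rtimes_\alpha\Z$ has real rank zero, and $V(D)\to V(A)$ is surjective.
\end{PRP}

\begin{proof}
Let $\mathcal{D}:=F(D)\otimes D$ with the diagonal action, and let $\mathcal{A}:=\mathcal{D}\rtimes\Z$ with implementing unitary $u$. We regard $A$ as a subalgebra of $\mathcal{A}$, and $F(D)$ as a subalgebra of the multiplier algebra of $\mathcal{A}$. Multiplication induces a *-homomorphism $\pi\colon\mathcal{A}\to A_\infty$. It maps $\mathcal{D}$ into $D_\infty$ and restricts to the canonical embedding on $A$.

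We shall prove the following statement.
\begin{quote}
$(*)$ Every self-adjoint element of $A$ is a norm limit of elements $\sum_i\lambda_ip_i$, with $\lambda_i$ real and with mutually orthogonal projections $p_i\in\mathcal{A}$ whose classes lie in the image of $V(\mathcal{D})$.
\end{quote}
This suffices. Apply $\pi$ and lift the projections to sequences. Then the self-adjoint elements of finite spectrum are dense in the self-adjoint part of $A$, so $A$ has real rank zero \cite{BP}. If the given element is a projection $p$, then $p$ is equivalent in $\mathcal{A}$ to a sum of some of the $p_i$. Hence $p$ is equivalent over $A_\infty$ to a projection in some $M_k(D_\infty)$. Lifting this equivalence gives $[p]$ in the image of $V(D)$. The same argument applies to $M_l(D)$ for every $l$.

\emph{Step 1: tower algebras.} Let $q\in F(D)$ be a projection. Let $S\subset\Z$ be a finite interval such that the $\alpha^j(q)$, $j\in S$, are mutually orthogonal. Put
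$$T(q,S):=\sum_{i,j\in S}u^i(q\otimes D)u^{-j}\subset\mathcal{A}.$$
Define $\widetilde T(q,S)$ in the same way with the unitization $\widetilde D$. These algebras are quotients of $M_{|S|}(D)$ and $M_{|S|}(\widetilde D)$, so they are AF. The first is an ideal of the second. It has a full corner that lies in $\mathcal{D}$, so the classes of its projections come from $V(\mathcal{D})$.

It is enough to prove $(*)$ for a self-adjoint contraction $h=\sum_{|k|\le r}x_ku^k$ with $x_k\in D$. We have
\begin{equation}\label{E:band}
x_ku^k\alpha^j(q)=\alpha^{j+k}(q)\,x_ku^k=u^{j+k}\bigl(q\otimes\alpha^{-j-k}(x_k)\bigr)u^{-j}.
\end{equation}
Suppose that the $\alpha^j(q)$ remain mutually orthogonal on the $r$-neighbourhood of $S$. Then by (\ref{E:band}) the compression of $h$ by the unit of $\widetilde T(q,S)$ lies in $T(q,S)$.

\emph{Step 2: the cut.} Let $\varepsilon>0$, and take $\delta$ from Lemma \ref{L:cut}. Choose $m>r$ with $\sum_k|k|\,\|x_k\|<3m\delta$. Take $e,f$ as in Definition \ref{D:Rokhlin} for $n:=10m$. Put $q:=e+f$ and $q_j:=\alpha^j(q)$. Any $n$ consecutive $q_j$ are mutually orthogonal. Applying $\alpha$ to the equation in Definition \ref{D:Rokhlin} shows that
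\begin{equation}\label{E:top}
q=\alpha^n(e)+\alpha^{n+1}(f).
\end{equation}

Let $R_+:=\sum_{j=m}^{4m}q_j$ and $\rho:=\sum_{j=m}^{4m}\frac{j-m}{3m}\,q_j$. By (\ref{E:band}),
$$[\rho,R_+x_ku^kR_+]=\frac{k}{3m}\,R_+x_ku^kR_+ .$$
Hence $\|[\rho,R_+hR_+]\|<\delta$. Lemma \ref{L:cut} gives a projection $p_+\in\widetilde T(q,[m,4m])$ with
$$\sum_{m\le j\le2m}q_j\ \le\ p_+\ \le\sum_{m\le j<3m}q_j,\qquad\|(R_+-p_+)hp_+\|<\varepsilon.$$
Define $R_-$ and $p_-\in\widetilde T(q,[-4m,-m])$ in the same way, with $q_{-j}$ in place of $q_j$. Put
$$p:=p_-+\sum_{|j|<m}q_j+p_+ .$$
By (\ref{E:band}), $h$ moves the levels $q_j$ by at most $r<m$. Therefore
$$(1-p)hp=(R_+-p_+)hp_++(R_--p_-)hp_- ,$$
and so
\begin{equation}\label{E:blocks}
\|h-php-(1-p)h(1-p)\|<2\varepsilon .
\end{equation}

\emph{Step 3: both blocks lie in AF-algebras.} Let $T_0:=T(q,[-4m,4m])$. Then $p\in\widetilde T_0$, and $php\in pT_0p$ by Step 1. Next let
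$$T_1:=T(e,[m,n-m])\oplus T(f,[m,n+1-m]),$$
and define $\widetilde T_1$ accordingly. By (\ref{E:top}), the unit of $\widetilde T_1$ is $R:=1-\sum_{|j|<m}q_j$. We have $p_+\in\widetilde T_1$ because $q=e+f$, and $p_-\in\widetilde T_1$ because of (\ref{E:top}). Hence $1-p=R-p_+-p_-\in\widetilde T_1$. Moreover $RhR\in T_1$ by (\ref{E:band}), since a shift by at most $r$ keeps these levels inside their own tower. Thus $(1-p)h(1-p)\in(1-p)T_1(1-p)$.

The algebras $pT_0p$ and $(1-p)T_1(1-p)$ are orthogonal. They are hereditary subalgebras of AF-algebras, so each block in (\ref{E:blocks}) is a limit of self-adjoint elements of finite spectrum in its algebra. By Step 1 this proves $(*)$.
\end{proof}

\section{Proofs of the main results}

\begin{LEM}\label{L:necessary}
If $A$ is separable, $\JS$-stable and of real rank zero, then $V(A)$ is countable and admissible.
\end{LEM}

\begin{proof}
Countability and (I) hold for all separable C*-algebras. Property (II) holds for real rank zero \cite{AGOP}, and (III) holds for $\JS$-stable algebras \cite{Ror2}.

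For (IV), let $p\in M_k(A)$ be a non-zero projection. The corner $pM_k(A)p$ has real rank zero. It is $\JS$-stable \cite{TW1}, so it has no character. By \cite{PR}, a unital C*-algebra of real rank zero without characters receives a unital *-homomorphism from a finite direct sum of algebras $M_{n_i}$ with all $n_i\ge2$. Hence $[p]$ has the form $2a+3b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $H$, $t$ and $\phi$ from Proposition \ref{P:H}. By \cite{EHS} there is a stable separable AF-algebra $D$ with $K_0(D)=H$ and $V(D)=H^+$. Proposition \ref{P:exist} gives an automorphism $\alpha$ with the Rokhlin property and $\alpha_*=t$.

Let $p\in D$ be a projection and let $B\subset pDp$ be a finite-dimensional unital subalgebra. Weak divisibility, applied to the minimal projections of $B$, gives a unital *-homomorphism $M_2\oplus M_3\to B'\cap pDp$. So $pDp$ is approximately divisible, and hence $\JS$-stable \cite{TW2}. It follows that $D\otimes\JS\cong D$, because $\JS$-stability passes to inductive limits \cite{TW1}.

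Replace $(D,\alpha)$ by $(D\otimes\JS,\alpha\otimes\mathrm{id})$. The algebra is still AF, the ordered group $H$ and $t$ are unchanged, and the Rokhlin property persists. Now $A:=D\rtimes_\alpha\Z$ is $\JS$-stable. By Proposition \ref{P:RR0}, $A$ has real rank zero and the natural map $\iota\colon H^+\to V(A)$ is surjective. This proves (i) and (ii).

\Ad{(iii)} For a compact ideal $I$ of $M$, let $D_I$ be the closed ideal of $D$ with $K_0(D_I)=H_I$. It is $\alpha$-invariant by Proposition \ref{P:H}(iii). By Proposition \ref{P:H}(i), a projection with class in $H_I^{++}$ generates the ideal $D_I$ of $D$. It therefore generates the ideal $A_I:=D_I\rtimes_\alpha\Z$ of $A$. Closed ideals of $D$ and of $A$ are generated by their projections. So all closed ideals of $D$ are invariant, and by (ii) every closed ideal of $A$ is generated by its intersection with $D$. Since $(J\rtimes_\alpha\Z)\cap D=J$, this proves (iii).

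It remains to show $V(A)\cong M$. Both $\iota$ and $\phi$ are surjective. So it suffices to prove, for $x,y\in H^+$, that
$$\iota(x)=\iota(y)\iff\phi(x)=\phi(y).$$

Suppose that $\iota(x)=\iota(y)$. Projections representing $x$ and $y$ then generate the same ideal of $A$. So $x,y\in H_I^{++}$ for one and the same $I$, and the projections are equivalent in $A_I$. By the Pimsner--Voiculescu sequence \cite{PV}, the kernel of $K_0(D_I)\to K_0(A_I)$ is $(t-1)H_I$, and this group equals $\ker\phi_I$. Hence $\phi(x)$ and $\phi(y)$ are generators of $I$ that agree in $G(I)$. They are equal by Lemma \ref{L:separative}.

Suppose conversely that $\phi(x)=\phi(y)$, and let $I:=\gen{\phi(x)}$. Then $x,y\in H_I^{++}$ and $x-y\in(t-1)H_I$. So there are $z,z'\in H_I\cap H^+$ with
$$x+z+tz'=y+tz+z'.$$
Since $\iota\circ t=\iota$, we get $\iota(x)+c=\iota(y)+c$ for $c:=\iota(z+z')$. By Proposition \ref{P:H}(i), $c$ lies in the ideal generated by $\iota(x)$ and in the ideal generated by $\iota(y)$. The monoid $V(A)$ is admissible by Lemma \ref{L:necessary}. Thus Lemma \ref{L:separative} gives $\iota(x)=\iota(y)$.
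\end{proof}

\begin{proof}[Proof of Corollary \ref{C:char}]
Theorem \ref{T:main} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is trivial. Lemma \ref{L:necessary} gives (ii)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:special}]
\Ad{(i)} A projection $p$ that represents the order unit is full in the algebra $A$ of Theorem \ref{T:main}. The corner $pAp$ has the required properties. Unital C*-algebras of real rank zero are exchange rings \cite{AGOP}.

\Ad{(ii)} Here $ny\le y$ for all $n$, which gives (III). If $x=2x+r$, then $x=x+(x+r)=x+2(x+r)=3x+2r$, which gives (IV). So Theorem \ref{T:main} applies. All non-zero projections of the resulting algebra $A$ are properly infinite, and $A$ has real rank zero. Hence every lower semi-continuous trace on $A$ takes only the values $0$ and $\infty$. A separable nuclear $\JS$-stable algebra with this property is $\mathcal{O}_\infty$-stable \cite{Ror2}.
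\end{proof}

\section{The scope of the theorem}

\begin{EXA}\label{E:wild}
Let $M:=\{0\}\cup(\{0,1\}\times\Q_{>0})$, with addition $(i,s)+(j,s'):=(\max(i,j),s+s')$. To refine an equation between non-zero elements, choose a strictly positive refinement of the second coordinates and take minima of the first coordinates. The other conditions of Definition \ref{D:adm} are immediate, so $M$ is admissible.

In $M$ the equation $x+y=x$ forces $y=0$, i.e.\ $M$ is stably finite. But $(1,1)+(1,1)=(1,1)+(0,1)$, so $M$ is not cancellative. A stably finite direct limit of finitely generated refinement monoids is cancellative \cite{AG}. Hence $M$ is wild. This shows that Theorem \ref{T:main} cannot be obtained from inductive limits of graph algebras.
\end{EXA}

\begin{REM}
Condition (IV) cannot simply be omitted, even if $\JS$-stability is not required. Consider the monoid with generators $p,q$ and the relation $p=p+q$. It satisfies (I)--(III).

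Suppose that it equals $V(A)$ for a C*-algebra $A$ of real rank zero, and let $J$ be the ideal generated by $q$. Then $V(A/J)\cong\N$, so $A/J$ is elementary and $K_1(A/J)=0$. Hence $K_0(J)\to K_0(A)$ is injective. But $q$ generates $K_0(J)\cong\Z$ and vanishes in $K_0(A)$, a contradiction.
\end{REM}

\appendix
\section{Preliminaries}

\subsection{Admissible monoids}\label{SS:monoids}

An \emph{ideal} of a monoid $M$ is a submonoid $I$ such that $x\le y\in I$ implies $x\in I$. The ideal generated by $x$ is $\gen{x}=\{y: y\le nx\text{ for some }n\}$. If $M$ has refinement, then sums of ideals are ideals, $\gen{x+y}=\gen{x}+\gen{y}$, and the lattice of ideals is distributive. In this subsection $M$ is admissible.

\begin{LEM}\label{L:small}
Let $n\ge1$.
\begin{enumerate}
\item For every $x\in M$ there is $e\in M$ with $ne\le x\le(n+1)e$.
\item If $c\in\gen{x}\cap\gen{y}$, there is $e$ with $\gen{e}=\gen{c}$ and $ne\le x,y$. Moreover, $c$ is a finite sum of elements $c'$ with $nc'\le x,y$.
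\item If $3d\le a+b$ and $3d\le a+b'$, there is $u\le b,b'$ with $d\le a+u$.
\end{enumerate}
\end{LEM}

\begin{proof}
\Ad{(i)} Iterating (IV) gives $x=\sum_ik_iy_i$ with all $k_i\ge n^2$. Each $k_i$ is a non-negative integer combination of $n$ and $n+1$. So $x=na+(n+1)b$, and $e:=a+b$ works.

\Ad{(ii)} Let $c\le kx$ and $c\le ky$. By (i) there is a generator $e$ of $\gen{c}$ with $(nk+1)e\le c$. Then $(nk+1)\,ne\le nk\,x$, so $ne\le x$ by (III). Likewise $ne\le y$. By refinement, $c$ is a finite sum of elements $\le e$.

\Ad{(iii)} The first step is a case of \cite[Lemma 1.9]{Weh}. By refinement, $d=a_k+b_k$ for $k=1,2,3$, with $\sum_ka_k\le a$ and $\sum_kb_k\le b$. Take a common refinement of these three decompositions of $d$. Let $d_1$ be the piece that belongs to all three $a_k$, and let $d_2$ be the sum of the other pieces. Then $d=d_1+d_2$ with $3d_1\le a$ and $d_2\le b$.

The same argument, applied to $3d_2\le a+b'$, gives $d_2=d_3+u$ with $3d_3\le a$ and $u\le b'$. Now $3(d_1+d_3)\le2a$, so $d_1+d_3\le a$ by (III).
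\end{proof}

The next lemma says that admissible monoids are separative. The halving step in its proof is taken from \cite{AGOP}.

\begin{LEM}\label{L:separative}
If $a+c=b+c$ and $c\in\gen{a}\cap\gen{b}$, then $a=b$.
\end{LEM}

\begin{proof}
By Lemma \ref{L:small}(ii) we may cancel $c$ piece by piece, and so assume $3c\le a,b$. Write $a=a_0+c$ and $b=b_0+c$ with $c_0:=2c\le a_0,b_0$. Then $a_0+c_0=b_0+c_0$. Refinement gives
$$a_0=d_1+a_1,\qquad b_0=d_1+b_1,\qquad c_0=a_1+c_1=b_1+c_1 .$$

We can arrange $c_1\le a_1$. Indeed $c_1\le d_1+a_1$, so $c_1=r+s$ with $d_1=d'+r$ and $s\le a_1$. Replace $(d_1,a_1,b_1,c_1)$ by $(d',a_1+r,b_1+r,s)$. A second replacement of this kind gives $c_1\le b_1$ as well, and preserves $c_1\le a_1$. In particular $2c_1\le c_0$.

Repeat the argument with $a_1+c_1=b_1+c_1$. We get $a_1=d_2+a_2$, $b_1=d_2+b_2$ and $a_2+c_2=b_2+c_2$, where $4c_2\le c_0=2c$. By (III), $c_2\le c$, and hence $a_2+c=b_2+c$. Adding $d_1+d_2$ gives $a=b$.
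\end{proof}

Thus, for a compact ideal $I$, the generators of $I$ embed into the Grothendieck group $G(I)$. We identify them with their image $G(I)^{++}$. Every element of $G(I)$ is a difference of two generators.

\begin{LEM}\label{L:open}
Let $I$ be a compact ideal and $g\in G(I)$.
\begin{enumerate}
\item If $ng\in G(I)^{++}$ for some $n\ge1$, then $g\in G(I)^{++}$.
\item If $x\in G(I)^{++}$, then $kx+g\in G(I)^{++}$ for all large $k$.
\end{enumerate}
\end{LEM}

\begin{proof}
Write $g=a-b$ with generators $a,b$ of $I$.

\Ad{(i)} By Lemma \ref{L:separative}, $na=nb+y$ in $M$ for a generator $y$ of $I$. Choose a generator $e$ with $2ne\le y$, and then $k$ with $b+e\le ke$. We get
$$(kn+1)(b+e)\le kn(b+e)+kne\le kn\,a .$$
By (III), $a=b+e+r$ for some $r\in I$. So $g=e+r$ is a generator.

\Ad{(ii)} If $k_0x=b+r$ and $k>k_0$, then $kx+g=(k-k_0)x+r+a$.
\end{proof}

\subsection{Monoid-valued measures}

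The following is due to Dobbertin \cite{Dob}. Part (iii) is Vaught's back-and-forth argument.

\begin{LEM}\label{L:measure}
Let $M$ be a countable conical refinement monoid. There are a second countable, locally compact, totally disconnected Hausdorff space $P$ and a finitely additive map $\mu$ from its compact open subsets onto $M$ such that:
\begin{enumerate}
\item $\mu(U)=0$ if and only if $U=\emptyset$.
\item If $\mu(U)=a+b$, then $U=U_1\sqcup U_2$ for compact open sets with $\mu(U_1)=a$ and $\mu(U_2)=b$.
\item If $\mu(U)=\mu(V)$, there is a $\mu$-preserving homeomorphism $U\to V$.
\end{enumerate}
\end{LEM}

\begin{proof}
For $0\ne x\in M$ we construct an inverse sequence of finite sets $S_0\leftarrow S_1\leftarrow\cdots$. Each point carries a non-zero label in $M$, which is the sum of the labels of its preimages. The set $S_0$ consists of one point with label $x$.

A \emph{task} is a point $s$ of some $S_k$ together with a decomposition $a+b$ of its label. To perform it at a stage $n\ge k$, refine $a+b$ against the labels of the points of $S_n$ above $s$. Split each of these points accordingly, and discard pieces with label $0$. There are only countably many tasks, so we can arrange that each is performed at some stage.

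Let $P$ be the disjoint union over $x$ of the inverse limits, and let $\mu$ assign to each cylinder set its label. Then (i) holds because $M$ is conical. Property (ii) holds for cylinder sets by construction, and for their finite disjoint unions by refinement.

For (iii), suppose that finite clopen partitions of $U$ and $V$ are matched by a $\mu$-preserving bijection. By (i) and (ii), every finer partition on one side can be matched by a finer partition on the other side. Alternating between the two sides gives the homeomorphism.
\end{proof}

\subsection{Almost commuting elements}

Lin's theorem \cite{Lin} says that for every $\eta>0$ there is $\delta>0$ with the following property. Two self-adjoint contractions in a matrix algebra whose commutator has norm less than $\delta$ lie within $\eta$ of a commuting self-adjoint pair. The constant $\delta$ does not depend on the matrix size. We need a reformulation that goes back to Davidson \cite{Dav}.

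\begin{LEM}\label{L:cut}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds. Suppose that $C$ is a unital AF-algebra, $a\in C$ is a self-adjoint contraction, and $\rho\in C$ is a positive contraction of finite spectrum with $\|[a,\rho]\|<\delta$. Then there is a projection $p\in C$ with $\|[p,a]\|<\varepsilon$ and
$$\chi_{[0,1/3]}(\rho)\le p\le\chi_{[0,2/3)}(\rho).$$
\end{LEM}

\begin{proof}
We may assume that $C$ is finite-dimensional, since $a$ can be approximated in a finite-dimensional subalgebra that contains $\rho$. Take a commuting pair $a',\rho'$ within $\eta$ of $a,\rho$. The projection $p':=\chi_{(-\infty,1/2]}(\rho')$ commutes with $a'$.

Put $r_0:=\chi_{[0,1/3]}(\rho)$, $r_1:=\chi_{[2/3,1]}(\rho)$ and $r:=1-r_0-r_1$. Fix a continuous function $g$ that is $1$ on $(-\infty,1/3]$ and $0$ on $[1/2,\infty)$. Then $g(\rho)r_0=r_0$ and $(1-p')g(\rho')=0$. Hence
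$$\|(1-p')r_0\|\le\|g(\rho)-g(\rho')\|,$$
which tends to $0$ uniformly as $\eta\to0$. The same holds for $\|p'r_1\|$. So $p'$ is close to $r_0+rp'r$, and $rp'r$ is close to a projection $p''\le r$. For small $\eta$, the projection $p:=r_0+p''$ is as required.
\end{proof}

\end{document}
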